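\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\textsc{Largest duals of terminal polytopes: Solution of Kasprzyk's conjecture and a stability result}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Kasprzyk conjectured that in every dimension $d\ge4$ a certain weighted projective space, defined through the Sylvester sequence, is the unique toric Fano variety with terminal singularities of largest anticanonical degree. We prove this conjecture. Equivalently, we find the largest volume of the dual of an integral polytope whose only integral points are its vertices and the origin in its interior. The best earlier bound, which comes from the canonical case, is asymptotically twice as large. Our main tool is a stability result for the product-sum inequalities satisfied by barycentric coordinates.
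\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary: 52B20, Secondary: 14M25, 14J45.

\smallskip
\noindent\emph{Keywords:} anticanonical degree; barycentric coordinates; Sylvester sequence; terminal polytope; toric Fano variety

\section{Introduction}

\subsection*{Background information}

This manuscript is concerned with the largest degree of a toric Fano variety with terminal singularities. Notation is collected in Section~\ref{sec:results}.

An integral polytope $P\subseteq\R^d$ is \emph{canonical} if the origin $o$ is its only interior integral point. It is \emph{terminal} if, in addition, its vertices are the only integral points on its boundary. These polytopes correspond to toric Fano varieties with at most canonical and terminal singularities, respectively. The anticanonical degree of the variety is the normalized volume $\Vol(P^*)$ of the dual polytope. The extremal examples are built from the Sylvester sequence
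\[
s_1:=2,\qquad s_{i+1}:=1+s_1\cdots s_i,\qquad\text{and we write}\quad t_i:=s_i-1 .
\]
For $d\ge4$, every canonical polytope satisfies the sharp inequality
\begin{equation}\label{eq:can}
\Vol(P^*)\le 2t_d^2 .
\end{equation}
This is due to Nill \cite{Nil} for reflexive simplices, to Averkov, Kr\"umpelmann and Nill \cite{AKN} for simplices, and to Balletti, Kasprzyk and Nill \cite{BKN} in general.

The polytope attaining \eqref{eq:can} is not terminal. Kasprzyk \cite{Kas13} classified the terminal $4$-simplices by computer and found that $\PP(21,14,6,1,1)$ has the largest degree. He showed that
\[
X_d:=\PP(t_d/s_1,\ldots,t_d/s_{d-1},1,1)
\]
is terminal in every dimension, and he conjectured that for $d\ge4$ it is the unique terminal toric Fano variety of maximal degree \cite[Lemma~3.7 and Remark~3.8]{Kas13}.

To our knowledge, the conjecture has been checked only for $d=4$, and there only for simplices and for reflexive polytopes. For $d\ge5$, we know of no earlier improvement of \eqref{eq:can} for terminal polytopes, even in the case of weighted projective spaces. Later work has taken other directions. Zou \cite{Zou} extended \eqref{eq:can} to worse singularities, B\"auerle \cite{Bau} gave bounds in terms of the Gorenstein index, and Liu \cite{Liu} determined the largest Fano index of a canonical weighted projective space. Outside the toric setting, Bie and Yu \cite{BY} obtained sharp degree bounds for Gorenstein Fano fourfolds of Picard number one.

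\subsection*{Overview of new results and related open questions}

We confirm Kasprzyk's conjecture for all $d\ge4$, including uniqueness. The degree of $X_d$ is $t_d^2(1+1/t_d)^d$, so \eqref{eq:can} improves by a factor tending to two. For $d\ge5$ we prove more: every terminal polytope with $\Vol(P^*)>t_d^2$ contains the simplex of $X_d$.

Our arguments are combinatorial and say nothing about non-toric varieties. They also leave open the largest degree of a terminal toric Fano variety which is Gorenstein; see \cite{Kas13} for computations on this question.

\subsection*{Organization of the paper and proof ideas}

Section~\ref{sec:results} states the results and Section~\ref{sec:background} lists what we quote. Our starting point is the method of \cite{AKN}. The barycentric coordinates $\beta_1\ge\ldots\ge\beta_{d+1}$ of $o$ in a canonical simplex satisfy Averkov's product-sum inequalities \cite{Ave}
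\[
\beta_1\cdots\beta_l\le\beta_{l+1}+\ldots+\beta_{d+1},
\]
and the Sylvester sequence solves the resulting minimization problems.

In the case that matters, the $\beta_i$ have a common denominator $h$, one has $\beta_{d+1}=1/h$, and the degree is $1/(\beta_1\cdots\beta_d)$. The factor two in \eqref{eq:can} arises because $\beta_d$ may be only half of $\beta_d+\beta_{d+1}$. A terminal simplex has $\beta_1\le\frac12-\frac1{2h}$. If we could raise $\beta_1$ to $\frac12$ and keep the product-sum inequalities, this would use up half of $\beta_{d+1}$, and the factor would drop from $2$ to $\frac32$. Raising $\beta_2$ to $\frac13$ would then lower it to $\frac76$, and so on. We show that each of these steps is permitted by the estimate gained in the previous one.

Section~\ref{sec:bounds} contains quantitative forms of the estimates in \cite{AKN}. In Section~\ref{sec:stab} we justify the raising, by combining a packing argument with a covering argument. Simplices are treated in Section~\ref{sec:simplices} and general polytopes in Section~\ref{sec:polytopes}.

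\section{Main results}\label{sec:results}

\subsection*{Basic notation and terminology}

We write $\Vol$ for $d!$ times the $d$-dimensional volume, and $P^*$ for the set of all $y$ with $\langle x,y\rangle\le1$ for every $x\in P$. For polytopes in a rational subspace, these notions refer to the induced lattice and its dual. We write $P\cong Q$ if an element of $\mathrm{GL}_d(\Z)$ maps $P$ onto $Q$. We use freely that
\[
t_{i+1}=t_is_i=s_1\cdots s_i,\qquad \frac1{s_1}+\ldots+\frac1{s_i}=1-\frac1{t_{i+1}},
\]
and that $t_1,\ldots,t_5$ are $1,2,6,42,1806$.

For a vector $x$, let $|x|$ be the sum of its entries, taken with their signs. A \emph{tuple} $z=(z_1,\ldots,z_n)$ always has positive real entries. For $l\le n$ we put $z|_l:=(z_1,\ldots,z_l)$ and
\[
\sigma_l(z):=1-z_1-\ldots-z_l,\qquad \pi_l(z):=z_1\cdots z_l,\qquad \lambda_l(z):=t_{l+1}\sigma_l(z).
\]
An \emph{obstruction} for $z$ is a vector $x\in\Z^n$ such that
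\[
k:=1+|x|\ge2\qquad\text{and}\qquad x_i<kz_i\quad\text{for all } i.
\]
A tuple without obstructions is \emph{admissible}. A tuple $z$ of length $J$ is \emph{regular} if it is admissible and $z_1\ge\ldots\ge z_J\ge\sigma_J(z)$. For a tuple of length $J$ we define
\[
\phi(z):=t_{J+1}^2\,\pi_J(z)\,\sigma_J(z).
\]

\subsection*{Bounds for terminal polytopes}

The simplex associated with $X_d$ is
\[
S_d:=\conv\bigl(\{e_1,\ldots,e_d,\,-(t_d/s_1,\ldots,t_d/s_{d-1},1)\}\bigr).
\]

\begin{theorem}\label{thm:main}
Let $P\subseteq\R^d$ be a terminal polytope, where $d\ge4$. Then
\[
\Vol(P^*)\le\frac{s_d^{\,d}}{(s_d-1)^{d-2}},
\]
with equality if and only if $P\cong S_d$.
\end{theorem}

The statement fails for $d=3$, since $\PP^3$ has degree $64>7^3/6$. From dimension five on, it is a consequence of the following.

\begin{theorem}\label{thm:gap}
Let $P\subseteq\R^d$ be a terminal polytope with $\Vol(P^*)>t_d^2$, where $d\ge5$. Then some $d+1$ vertices of $P$ span a simplex $S\cong S_d$.
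\end{theorem}

\subsection*{Stability of admissible tuples}

Admissibility is the property of barycentric coordinates from which the product-sum inequalities derive. On regular tuples one has $\phi\ge1$, and the value $1$ is attained at $(1/s_1,\ldots,1/s_J)$. The next result describes the tuples close to this minimum.

\begin{theorem}\label{thm:stab}
Let $z$ be a regular tuple of length $J\ge4$, let $1\le j<J$, and let $z_i=1/s_i$ for all $i<j$. Assume that
\[
\phi(z)\le2\quad\text{if } j=1,\qquad\qquad \phi(z)\le1+\frac{1.02}{t_j}\quad\text{if } j\ge2 .
\]
Then $z_j\le1/s_j$, and $z$ remains admissible when $z_j$ is replaced by $1/s_j$.
\end{theorem}

\subsection*{Application in toric geometry}

By the correspondence recalled in the introduction (see \cite{CLS} and \cite[\S1.2]{BKN}), Theorems~\ref{thm:main} and \ref{thm:gap} translate as follows.

\begin{corollary}
Let $X$ be a toric Fano variety of dimension $d\ge4$ with at most terminal singularities.
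\begin{itemize}
\item[(a)] One has $(-K_X)^d\le s_d^{\,d}/(s_d-1)^{d-2}$, with equality if and only if $X\cong X_d$.
\item[(b)] If $d\ge5$ and $X\not\cong X_d$ is $\mathbb{Q}$-factorial of Picard number one, then $(-K_X)^d\le(s_d-1)^2$.
\end{itemize}
\end{corollary}

\section{Background results}\label{sec:background}

Let $S$ be an integral $d$-simplex with $o$ in its interior, and let $\beta_1\ge\ldots\ge\beta_{d+1}$ be the barycentric coordinates of $o$. Write $\beta_i=a_i/h$, where the \emph{weights} $a_i$ are integers with greatest common divisor one and sum $h$. Let $\mu$ be the index in $\Z^d$ of the lattice generated by the vertices. Then $\Vol(S)=\mu h$. Since $\Vol(S)\Vol(S^*)=1/(\beta_1\cdots\beta_{d+1})$ by \cite[Proposition~6.2]{AKN}, we have
\begin{equation}\label{eq:deg}
\Vol(S^*)=\frac1{\mu\,a_{d+1}\,\beta_1\cdots\beta_d}.
\end{equation}

\begin{theorem}[{\cite[Theorems 2.1 and 4.3(d)]{AKN}}]\label{thm:akn}
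If $S$ is canonical, then $\beta_d\ge1/(2t_d)$. If also $d\ge3$, then $\beta_1\cdots\beta_d\ge1/(2t_d^2)$.
\end{theorem}

\begin{theorem}[\cite{BKN,Kas10}]\label{thm:bkn}
A canonical polytope $P$ of dimension $d\ge3$ satisfies $\Vol(P^*)\le2t_d^2$. For $d\le2$ one has $\Vol(P^*)\le9$.
\end{theorem}

\begin{theorem}[Kasprzyk]\label{thm:kas}
The following statements hold:
\begin{itemize}
\item[(a)] \textup{\cite{Kas06}} The weights of a terminal $3$-simplex are, up to order, one of $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,3)$, $(1,2,3,5)$, $(1,3,4,5)$, $(2,3,5,7)$, $(3,4,5,7)$. In particular, $\beta_3\ge1/7$ and $\Vol(S^*)\le64$.
\item[(b)] \textup{\cite[Theorem 3.5(iii)]{Kas13}} A terminal $4$-simplex with $\mu=1$ satisfies $\Vol(S^*)\le43^4/42^2$, with equality only for $S\cong S_4$.
\item[(c)] \textup{\cite[Lemma 3.7]{Kas13}} The simplex $S_d$ is terminal, and $\Vol(S_d^*)=s_d^{\,d}/t_d^{\,d-2}$.
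\end{itemize}
\end{theorem}

The classification behind (b) was reproduced in \cite{Ghi}; we use it only for $d=4$. For a terminal segment all barycentric coordinates equal $1/2$. For a terminal triangle they equal $1/3$, because the three triangles with apex $o$ are unimodular.

\section{Bounds on admissible tuples}\label{sec:bounds}

\subsection*{Product-sum inequalities and domination}

Assertion (d) of the first lemma is Averkov's inequality \cite{Ave}, restated for admissible tuples.

\begin{lemma}\label{lem:basic}
Let $z$ be an admissible tuple of length $n$.
\begin{itemize}
\item[(a)] Permuting, deleting or decreasing entries of $z$ preserves admissibility.
\item[(b)] The tuple $(1/s_1,\ldots,1/s_n)$ is admissible.
\item[(c)] If $z_i=1/s_i$ for all $i<j$, then $z_j\le1/s_j$. If $z$ is decreasing, then $z_1\le1/2$ and $z_2\le1/3$.
\item[(d)] One has $\pi_n(z)\le\sigma_n(z)$.
\end{itemize}
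\end{lemma}

\begin{proof}
Assertion (a) is clear, as obstructions can be padded with zeros. For (b), the inequalities $x_i<k/s_i$ give $x_i\le(k-1)/s_i$, so $|x|<k-1$. For (c), test the vectors $(t_j/s_1,\ldots,t_j/s_{j-1},1)$ and $(1,1)$.

Suppose that (d) fails. After scaling $z$ down if necessary, $0<\sigma_n(z)<\pi_n(z)$. The lattice $\{|x|z-x:x\in\Z^n\}$ has determinant $\sigma_n(z)$. By Minkowski's first theorem, some $x\ne o$ with $|x|\ge0$ satisfies $-z_i<|x|z_i-x_i<z_i$ for all $i$. Since all $z_i<1$, the case $|x|=0$ is impossible. Hence $x$ is an obstruction.
\end{proof}

The next two lemmas are a variant of the argument of Soundararajan \cite{Sou}, as adapted in \cite[Lemma~4.5]{AKN}. Majorization is used in a similar way in \cite{Liu}.

\begin{lemma}\label{lem:comp}
Let $y,z$ be tuples of length $n$, where $z$ is decreasing. If $\sigma_l(y)\le\sigma_l(z)$ for all $l<n$ and $\sigma_n(y)\ge\sigma_n(z)$, then $\pi_n(y)\le\pi_n(z)$.
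\end{lemma}

\begin{proof}
With $\Delta_l:=\sigma_l(z)-\sigma_l(y)$, summation by parts gives
\[
\sum_{i}\log\frac{y_i}{z_i}\le\sum_i\frac{y_i-z_i}{z_i}=\sum_{l<n}\Delta_l\Bigl(\frac1{z_l}-\frac1{z_{l+1}}\Bigr)+\frac{\Delta_n}{z_n}\le0.\qedhere
\]
\end{proof}

Let $y$ be a tuple of length $l$ with $\sigma_l(y)>0$. We say that $y$ \emph{dominates} $z|_l$ if $\sigma_i(y)\le\sigma_i(z)$ for all $i\le l$. The \emph{greedy extension} $\hat y$ is obtained by appending the entry $\sigma_l(y)/(1+\pi_l(y))$. It satisfies
\[
\sigma_{l+1}(\hat y)=\pi_{l+1}(\hat y)=\frac{\sigma_l(y)\pi_l(y)}{1+\pi_l(y)}.
\]

\begin{lemma}\label{lem:greedy}
Let $z$ be decreasing and admissible, of length greater than $l$. If $y$ dominates $z|_l$, then $\hat y$ dominates $z|_{l+1}$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:comp} gives $\pi_{l+1}(z)\ge\pi_{l+1}(\hat y)=\sigma_{l+1}(\hat y)>\sigma_{l+1}(z)$, contrary to Lemma~\ref{lem:basic}(d).
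\end{proof}

The greedy extensions of the empty tuple are the tuples $(1/s_1,\ldots,1/s_l)$. Hence every admissible tuple, in any order, satisfies
\begin{equation}\label{eq:gap}
\lambda_l(z)\ge1 .
\end{equation}
For $1\le\lambda<s_l$, consider
\begin{equation}\label{eq:y}
y=\Bigl(\frac1{s_1},\ldots,\frac1{s_{l-1}},\frac{s_l-\lambda}{t_{l+1}}\Bigr),\qquad \lambda_l(y)=\lambda,\qquad t_{l+1}\pi_l(y)=1-\frac{\lambda-1}{t_l}.
\end{equation}
Comparing with $y$, we see that a decreasing admissible tuple also satisfies
\begin{equation}\label{eq:pi}
t_{l+1}\pi_l(z)\ge1-\frac{\lambda_l(z)-1}{t_l}.
\end{equation}

\subsection*{Tuples close to the minimum}

\begin{lemma}\label{lem:test}
Let $z$ be regular of length $J$, and let $y$ dominate $z|_l$. If $l=J$, then $\phi(z)\ge\phi(y)$. If $l<J$ and $1\le q\le\lambda_{l+1}(\hat y)$, then $\phi(z)\ge q^2$. If moreover $l\le J-2$, then
\[
\phi(z)\ge\Bigl(q^2\,\frac{t_{l+2}+1}{t_{l+2}+q}\Bigr)^2 .
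\]
\end{lemma}

\begin{proof}
For $l=J$, apply Lemma~\ref{lem:comp} to $(y,\sigma_J(y))$ and $(z,\sigma_J(z))$. For $l<J$, extend $y$ greedily to length $J$; the result dominates $z$. For $m>l$, the numbers $q_m:=t_{m+1}\sigma_m=t_{m+1}\pi_m$ of the extended tuple satisfy
\[
q_{m+1}=q_m^2\,\frac{t_{m+1}+1}{t_{m+1}+q_m}.
\]
The right-hand side increases with $q_m$, and it is at least $q_m$ for $q_m\ge1$. The assertions follow from $\phi(z)\ge q_J^2$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $z$ be regular of length $J\ge4$ with $\phi(z)\le2$, and write $\lambda_l=\lambda_l(z)$.
\begin{itemize}
\item[(a)] One has $\lambda_J<2.06$ and $\lambda_3<1.57$. Furthermore, $\lambda_l<1.43$ for $4\le l<J$, and $\lambda_l<1.24$ for $3\le l\le J-2$.
\item[(b)] If $\phi(z)\le1.51$, then $\lambda_J<1.53$ and $\lambda_{J-1}<1.3$.
\item[(c)] If $3\le j\le l<J$ and $\phi(z)\le1+1.02/t_j$, then $\lambda_l<1+2/(3t_j)$.
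\item[(d)] One has $z_3\le1/7$.
\item[(e)] One has $\sigma_2(z)<1/6+0.463/42$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Assertions (a)--(c).} Put $g_l(\lambda):=\lambda(1-(\lambda-1)/t_l)$; this increases with $l$ for $\lambda\ge1$. If $\lambda_l\ge\lambda$, the tuple $y$ in \eqref{eq:y} dominates $z|_l$. For $l=J$ it has $\phi(y)=g_l(\lambda)$. For $l<J$ it has $\lambda_{l+1}(\hat y)\ge g_l(\lambda)$, because $\pi_l(y)\le1/t_{l+1}$. Thus (a) and (b) follow from Lemma~\ref{lem:test} and the values
\begin{gather*}
g_4(2.06)>2.008,\qquad g_3(1.57)>1.42,\qquad g_4(1.43)>1.415>\sqrt2,\\
g_3(1.24)=1.1904,\qquad 1.1904^2\cdot\tfrac{1807}{1807.1904}>1.416,\\
g_4(1.53)>1.5106,\qquad g_3(1.3)^2>1.525 .
\end{gather*}
For (c), take $\lambda=1+2/(3t_j)\le10/9$. Then $g_l(\lambda)-1=(\lambda-1)(1-\lambda/t_l)>0.54/t_j$, so $g_l(\lambda)^2>1+1.02/t_j$.

\emph{Assertion (d).} Assume $z_3>1/7$. If $z_1\le3/7$, then $y=(3/7,1/3)$ dominates $z|_2$ and $\lambda_3(\hat y)=5/4$. The last part of Lemma~\ref{lem:test} gives $\phi(z)>1.55^2$, which is false. So $z_1>3/7$.

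Since $(3,2,1)$ and $(2,1,1)$ are not obstructions, $z|_3\le(1/2,2/7,1/5)$ entrywise. If $\sigma_3(z)\ge1/32$, then $y=(1/2,2/7,41/224)$ dominates $z|_3$, and $\lambda_4(\hat y)>1.43$ gives a contradiction. So $\sigma_3(z)<1/32$, and each of the three entries is within $1/32-1/70<0.017$ of its upper bound. In particular, $z_1>5/11$ and $z_3>2/11$.

Since $(5,3,2)$ is not an obstruction, $z|_3\le(1/2,3/11,1/5)$. Each entry is now within $1/32-3/110<0.004$ of this new bound, so $z|_3>(20/41,11/41,8/41)$. Since $(20,11,8,1)$ is not an obstruction, $z_4\le1/41$. Hence $\lambda_4\ge1806\,(3/110-1/41)>5$, contrary to (a).

\emph{Assertion (e).} Let $\delta:=0.463/42$. If (e) fails, then $y=(1/2,1/3-\delta,1/7)$ dominates $z|_3$, by (d). But $\lambda_4(\hat y)\ge(1+42\delta)(1-3\delta)>1.4146>\sqrt2$.
\end{proof}

\section{Proof of the stability result (Theorem~\ref{thm:stab})}\label{sec:stab}

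Throughout this section, $z$ is regular of length $J\ge4$, and $j<J$ is such that $z_i\le1/s_i$ for all $i\le j$. We put
\[
z':=\Bigl(\frac1{s_1},\ldots,\frac1{s_j},z_{j+1},\ldots,z_J\Bigr),\quad \eps_i:=\frac1{s_i}-z_i,\quad \eps:=\sum_{i\le j}\eps_i,\quad U:=t_{j+1}.
\]
We examine the first length $L$ at which $z'$ fails to be admissible. A packing argument bounds $\eps$ from below, and a covering argument bounds it from above.

\subsection*{The packing argument}

\begin{lemma}\label{lem:pack}
Let $j<L\le J$. If $z'|_{L-1}$ is admissible and $z'|_L$ is not, then
\[
E:=\max_{i\le j}s_i\eps_i\ge U/t_{L+1}.
\]
\end{lemma}

\begin{proof}
Assume the contrary, and choose $c$ with $E/U<c<1/t_{L+1}$. If $\sigma_L(z')<c$, we decrease $z_L$ until $\sigma_L(z')=c$. This is possible because $\sigma_{L-1}(z')\ge1/t_L$. Afterwards $z|_L$ is still admissible, and $z'|_L$ is still not, by \eqref{eq:gap}. So we may assume $\sigma_L(z')\ge c$.

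Let $x$ be an obstruction for $z'|_L$. Since $x_i\le(k-1)/s_i$ for $i\le j$, the sum $m:=x_{j+1}+\ldots+x_L$ is at least $(k-1)/U$. We replace $x_i$ by $Um/s_i$ for $i\le j$. This changes $k$ to $Um+1$, which is no smaller, so $x$ is still an obstruction. Now
\[
0<\sum_{j<i\le L}(kz_i-x_i)=\frac1U-k\,\sigma_L(z'),
\]
and therefore $kE<1$. For $i\le j$ this gives $kz_i-x_i=1/s_i-k\eps_i>0$. Thus $x$ is an obstruction for $z|_L$, a contradiction.
\end{proof}

\subsection*{The covering argument}

Let $j<L\le J$, and assume that $z'|_{L-1}$ is admissible. We write $\sigma':=\sigma_{L-1}(z')$, $\pi':=\pi_{L-1}(z')$, $\lambda':=t_L\sigma'$ and
\[
\theta_i:=\frac{\eps_i}{\sigma'},\qquad\theta:=\frac{\eps}{\sigma'},\qquad\tau:=\frac{\sigma_L(z)}{\sigma'},\qquad D:=\frac{z_L}{\sigma'}=1+\theta-\tau .
\]
By the definitions, \eqref{eq:gap} and \eqref{eq:pi},
\begin{equation}\label{eq:rel}
\lambda'\ge1,\qquad\lambda'(1+\theta)=\lambda_{L-1}(z),\qquad t_L\pi'\ge1-\frac{\lambda'-1}{t_{L-1}} .
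\end{equation}
For $L\ge j+2$, we call $W$ a \emph{covering bound} if there is an $\eta\le1$ with
\[
1+\eta>\sigma'/\pi'\qquad\text{and}\qquad W\ge(1+\eta)z_{j+1}+2(z_{j+2}+\ldots+z_{L-1}).
\]

\begin{lemma}\label{lem:cover}
Let $L\ge j+2$ and let $W$ be a covering bound.
\begin{itemize}
\item[(a)] There are no positive integers $n,r_1,\ldots,r_j$ such that $\kappa:=n/D+W$ satisfies
\[
\kappa\le n+1-\sum_{i\le j}\frac{r_i}{s_i}\qquad\text{and}\qquad\kappa s_i\theta_i\le r_i\quad\text{for all } i\le j.
\]
\item[(b)] If $W=1/U+w$, there is no positive integer $n$ with
\[
(n+1/U)\,s_j\theta\le1\qquad\text{and}\qquad(n-w)(\theta-\tau)\ge w .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $A:=\{j+1,\ldots,L-1\}$ and $z_A:=(z_i)_{i\in A}$. The lattice
\[
\Gamma:=\{U|\xi|\,z_A-\xi:\xi\in\Z^A\}
\]
has determinant $U\sigma'$. It has no non-zero point in the open box $\prod_{i\in A}(-z_i,z_i)$. Indeed, we could choose such a point with $m:=|\xi|\ge1$, and then $(Um/s_1,\ldots,Um/s_j,\xi)$ would be an obstruction for $z'|_{L-1}$.

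Hence the box $Q:=\prod_{i\in A}(0,z_i)$, of volume $U\pi'$, injects into the torus $\R^A/\Gamma$. Let $Q'\subseteq Q$ arise by shrinking the first side by the factor $\eta$. The volumes of $Q$ and $Q'$ add up to more than the volume of the torus. So the images of $Q$ and $u-Q'$ meet for every $u$; that is, $Q+Q'$ meets every coset of $\Gamma$. Translating by a non-negative vector, we obtain:
\begin{quote}
for each $c\ge0$, every coset of $\Gamma$ contains a vector $u$ with positive entries and $c<|u|<c+W$.
\end{quote}

Suppose that $n,r_1,\ldots,r_j$ are as in (a), and let $R:=1-\sum_{i\le j}r_i/s_i$. We apply the above to $c=n+R-\kappa$ and the coset $U(n+R)z_A+\Gamma$. We get
\[
u=kz_A-\xi,\qquad\text{where }\xi\in\Z^A\text{ and }k:=U(n+R+|\xi|)\in\Z .
\]
As $|u|=n+R-k\sigma'$, we have
\begin{equation}\label{eq:k}
n/D<k\sigma'<\kappa .
\end{equation}
From $\sum_{i\le j}U/s_i=U-1$ we see that $U/s_i\equiv-1\pmod{s_i}$, and so $k\equiv r_i\pmod{s_i}$. The vector
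\[
x:=\Bigl(\frac{k-r_1}{s_1},\ldots,\frac{k-r_j}{s_j},\ \xi,\ n\Bigr)
\]
is therefore integral, and $|x|=k-1$. The left inequality in \eqref{eq:k} says that $n<kz_L$; in particular, $k\ge2$. The right one gives $kz_i-x_i=r_i/s_i-k\eps_i>0$ for $i\le j$. Since $u$ has positive entries, $x$ is an obstruction for $z|_L$. This contradiction proves (a).

Assertion (b) is the case $r_1=\ldots=r_j=1$. Its second inequality is equivalent to $n/D\le n-w$, that is, to $\kappa\le n+1/U$.
\end{proof}

For $j=2$ there is little room, and the covering bound has to be chosen with care.

\begin{proposition}\label{prop:two}
Let $j=2$, $\phi(z)\le2$ and $4\le L\le J$, and let $z'|_{L-1}$ be admissible.
\begin{itemize}
\item[(a)] If $\lambda_{L-1}(z)\le1.3$, then $\eps<1.3\,\sigma_L(z)$.
\item[(b)] If $\eps_1\ge1/t_{L+1}$, then $\eps<1.45\,\sigma_L(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K:=1.3$ in (a) and $K:=1.45$ in (b), and assume $\theta\ge K\tau$. We shall contradict Lemma~\ref{lem:cover}. By \eqref{eq:rel} and Lemma~\ref{lem:num}(a),(e),
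\[
\theta<0.463,\qquad \tau<2.06/s_L,\qquad \sigma'/\pi'<2 .
\]
We claim that $1/6+w$ is a covering bound whenever
\begin{equation}\label{eq:w}
w\ge0.15(\lambda'-1)-0.02\quad(L=4),\qquad w\ge0.15(\lambda'-1)+0.03\quad(L\ge5).
\end{equation}
For $L=4$, any $W>z_3\sigma'/\pi'=\lambda'/7$ is a covering bound, and the claim follows. For $L\ge5$ we have $\lambda'<1.43$, so \eqref{eq:rel} gives $\sigma'/\pi'-1\le1.035(\lambda'-1)$. Moreover,
\[
(1+\eta)z_3+2(z_4+\ldots+z_{L-1})<\tfrac16+\tfrac\eta7+\sigma_3(z),
\]
and $\sigma_3(z)<1.24/42<0.0296$. This proves the claim. In particular, the values of $w$ in the following table may be used. Its last two columns refer to the function $f(v):=(\frac13-1.27v)(1-\tau/v)$.
\[
\begin{array}{l|cc|cc}
 & w & \tau< & f(K\tau)> & f(0.16)>\\ \hline
\text{(a), } L=4 & 0.025 & 0.048 & 0.058 & 0.091\\
\text{(a), } L\ge5 & 0.075 & 0.0012 & 0.076 & 0.129\\
\text{(b), } L=4 & 0.066 & 0.048 & 0.076 & 0.091\\
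\text{(b), } L\ge5 & 0.095 & 0.0012 & 0.102 & 0.129
\end{array}
\]

\emph{Case 1: $\theta\le0.16$.} Let $n:=\lfloor\frac1{3\theta}-\frac16\rfloor\ge1$. Then $(n-w)\theta>\frac13-1.27\theta$, and so $(n-w)(\theta-\tau)>f(\theta)$. The function $f$ is concave, and by the table it exceeds $w$ at both ends of $[K\tau,0.16]$. This contradicts Lemma~\ref{lem:cover}(b).

\emph{Case 2: $\theta>0.16$ and $\theta_2\le0.31$.} Take $W=0.262$ and $n=r_1=r_2=1$. Since $D>1.112$, we have $\kappa<7/6$. Since $D\ge0.952+\theta_i$, we have
\[
\kappa\theta_i\le\frac{\theta_i}{0.952+\theta_i}+0.262\,\theta_i .
\]
This is less than $0.45$ for $i=1$ and less than $0.33$ for $i=2$, contradicting Lemma~\ref{lem:cover}(a).

\emph{Case 3: $v:=\theta_2>0.31$.} By \eqref{eq:rel}, this occurs only in (b). Now $\lambda'<\lambda_{L-1}(z)/1.31$, so $W=0.211$ is a covering bound by \eqref{eq:w}. The hypothesis of (b) gives $\tau-\theta_1<1.06/s_L<0.025$. Hence $D\ge D_0:=0.975+v$. We put
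\[
\alpha:=\frac1{3v}-\frac1{D_0}=\frac{0.975-2v}{3vD_0},\qquad\alpha':=\frac1{D_0}-\frac23=\frac{1.05-2v}{3D_0}.
\]
Both numbers are positive, as $v<0.463$. Take $n:=\lceil W/\alpha\rceil$, $r_1:=1$ and $r_2:=n$. We check the three conditions of Lemma~\ref{lem:cover}(a).

First, $\kappa\le n/D_0+W\le n/(3v)$, which is the condition for $i=2$. Second,
\[
\kappa-\frac{2n}3\le W+n\alpha'\le W\Bigl(1+v+\frac{0.075\,v}{0.975-2v}\Bigr)+\frac1{0.975+v}-\frac23 .
\]
The right-hand side is convex in $v$. It is below $0.41$ at $v=0.31$ and below $0.49$ at $v=0.463$. Thus $\kappa\le n+1-\frac12-\frac n3$. Third, $\theta_1<0.463-v<\frac12(0.975-2v)$, so
\[
\kappa\theta_1\le\frac{n\theta_1}{3v}\le\Bigl(\frac{WD_0}{0.975-2v}+\frac1{3v}\Bigr)\theta_1<0.152+0.165<\frac12 .
\]
This is the condition for $i=1$, and we again have a contradiction.
\end{proof}

\subsection*{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
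The inequality $z_j\le1/s_j$ is Lemma~\ref{lem:basic}(c). In all cases $\phi(z)\le2$, so Lemma~\ref{lem:num} applies.

\emph{The case $j\ge3$.} Here $\eps=\eps_j$. Assume that $z'$ is not admissible, and let $L>j$ be minimal such that $z'|_L$ is not admissible. By \eqref{eq:rel} and Lemma~\ref{lem:num}(c),
\[
s_j\theta\le s_jt_L\eps\le s_j(\lambda_{L-1}(z)-1)<\frac{2s_j}{3t_j}\le\frac79 .
\]
If $L=j+1$, then $z_{j+1}>1/s_{j+1}$ by Lemma~\ref{lem:basic}(a),(b). Also $s_{j+1}s_j\eps<\frac{43}{42}\cdot\frac79<1$. Hence $(U/s_1,\ldots,U/s_j,1)$ is an obstruction for $z|_L$, which is impossible.

Let $L\ge j+2$. Lemma~\ref{lem:pack} gives $\eps\ge t_j/t_{L+1}\ge6/t_{L+1}$, and $\lambda_L(z)<2.06$, so $\tau<0.35\,\theta$. By \eqref{eq:rel}, we have $\sigma'/\pi'<2$. Thus $2/U$ is a covering bound, and we take $w=1/U\le1/42$. The integer $n:=\lfloor1/(s_j\theta)-1/U\rfloor$ is positive, and
\[
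(n-w)(\theta-\tau)>\frac{0.65}{s_j}\cdot\frac{n-w}{n+1+w}\ge\frac{0.65}{s_j}\cdot\frac{41}{85}>\frac1{t_js_j}=w .
\]
This contradicts Lemma~\ref{lem:cover}(b).

\emph{The cases $j=1$ and $j=2$.} In both cases, let $z':=(1/2,1/3,z_3,\ldots,z_J)$ and $\eps:=\eps_1+\eps_2$; recall that $z_1\le1/2$ and $z_2\le1/3$. By Lemma~\ref{lem:num}(d), the tuple $z'|_3$ is admissible. Suppose that $z'$ is not admissible, and let $L\ge4$ be the first length at which it fails. By Lemma~\ref{lem:pack},
\begin{equation}\label{eq:six}
\max\{2\eps_1,3\eps_2\}\ge6/t_{L+1},\qquad\text{and so}\qquad\eps\ge2/t_{L+1}.
\end{equation}
If $L<J$, then Lemma~\ref{lem:num}(a) and Proposition~\ref{prop:two}(a) give $t_{L+1}\eps<1.3\cdot1.43<2$. Hence $L=J$.

For $j=2$ we have $\phi(z)\le1.51$. Lemma~\ref{lem:num}(b) and Proposition~\ref{prop:two}(a) then give $t_{J+1}\eps<1.3\cdot1.53<2$. So $z'$ is admissible, as required.

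For $j=1$, suppose that $z'':=(1/2,z_2,\ldots,z_J)$ is not admissible. Then neither is $z'$, so $z'|_{J-1}$ is admissible and \eqref{eq:six} holds with $L=J$. Consequently $z''|_{J-1}$ is admissible, and Lemma~\ref{lem:pack} applied to $z''$ gives $\eps_1\ge1/t_{J+1}$. Together with \eqref{eq:six}, this yields $\eps\ge3/t_{J+1}$. But Proposition~\ref{prop:two}(b) gives $t_{J+1}\eps<1.45\cdot2.06<3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap} for simplices}\label{sec:simplices}

\begin{proposition}\label{prop:simplex}
Let $S$ be a terminal $d$-simplex with $\Vol(S^*)>t_d^2$, where $d\ge5$. Then $S\cong S_d$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:background}, and let $v_i$ be the vertex belonging to $\beta_i$. Put $J:=d-1$, $t:=t_d$ and $\beta:=(\beta_1,\ldots,\beta_J)$. By \eqref{eq:deg} and Theorem~\ref{thm:akn},
\begin{equation}\label{eq:hyp}
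\mu=a_{d+1}=1\qquad\text{and}\qquad t^2\pi_J(\beta)\,\beta_d<1 .
\end{equation}
Since $\sigma_J(\beta)=\beta_d+1/h\le2\beta_d$, we get $\phi(\beta)<2$.

For $x\in\Z^J$ and $k=1+|x|$, the integral point $-\sum_i x_iv_i$ has the barycentric coordinates
\[
k\beta_1-x_1,\ \ldots,\ k\beta_J-x_J,\ k\beta_d,\ k\beta_{d+1}.
\]
If $k\ge2$, this point is neither $o$ nor a vertex. As $S$ is terminal,
\begin{equation}\label{eq:term}
\text{no $x\in\Z^J$ with $k\ge2$ satisfies $x_i\le k\beta_i$ for all $i\le J$.}
\end{equation}
In particular, $\beta$ is admissible.

\emph{Step 1: $\beta$ is regular.} Write $\sigma_l=\sigma_l(\beta)$, and suppose that $\sigma_J>\beta_J$. Let $\gamma$ be the decreasing rearrangement of $(\beta_1,\ldots,\beta_J,\sigma_J)$, with $\sigma_J$ in position $m\le J$. For $l<m$ we have $\sigma_l(\gamma)=\sigma_l\ge1/t_{l+1}$. For $m\le l\le J$ we have $\sigma_{l-1}\ge\beta_J+\sigma_J\ge\frac32\sigma_J$, and so
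\[
\sigma_l(\gamma)=\sigma_{l-1}-\sigma_J\ge\frac{\sigma_{l-1}}3\ge\frac1{3t_l}.
\]
This is at least $1/t_{l+1}$ if $l\ge2$. If $l=m=1$, then $\sigma_1(\gamma)=1-\beta_d-\beta_{d+1}\ge1/2$. Therefore Lemma~\ref{lem:comp} applies to $\gamma$ and
\[
y=\Bigl(\frac1{s_1},\ldots,\frac1{s_{J-1}},\frac2{3t_J},\frac1{3t_J}\Bigr).
\]
It gives $\phi(\beta)\ge2s_J^2/(9t_J)>2$, a contradiction. So $\beta$ is regular, and Lemma~\ref{lem:num}(a) yields
\begin{equation}\label{eq:sig}
\sigma_J(\beta)<2.06/t .
\end{equation}

\emph{Step 2: $\beta_i<1/s_i$ for all $i\le J$.} Let $1\le j\le J$. Assume inductively that $\eps_i:=1/s_i-\beta_i>0$ for $i<j$, and that
\[
z:=(1/s_1,\ldots,1/s_{j-1},\beta_j,\ldots,\beta_J)
\]
is admissible. Then $z$ is regular. By \eqref{eq:gap} and \eqref{eq:sig},
\[
\eps:=\sum_{i<j}\eps_i=\sigma_J(\beta)-\sigma_J(z)<1.06/t .
\]
Lemma~\ref{lem:basic}(c) gives $\beta_j\le1/s_j$. For $i<j$ we have $s_is_j\le s_{J-1}s_J\le t/6$, and hence $s_is_j\eps_i<1$. If $\beta_j=1/s_j$, the vector $(t_j/s_1,\ldots,t_j/s_{j-1},1,0,\ldots,0)$ would therefore violate \eqref{eq:term}. Thus $\beta_j<1/s_j$.

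If $j<J$, the induction continues once we know that Theorem~\ref{thm:stab} applies to $z$. For $j=1$ this has been shown. Let $2\le j<J$. Each $\eps_i$ is a positive integer multiple of $1/(s_ih)$, so $\eps\ge(1-1/t_j)/h$. As $\beta_d\ge1/h$, we obtain
\[
\sigma_J(z)=\beta_d+\frac1h-\eps\le\Bigl(1+\frac1{t_j}\Bigr)\beta_d .
\]
Moreover, $s_{j-1}t_j/t\le s_{J-2}/(s_{J-1}s_J)\le3/301$, and so
\[
\frac{\pi_J(\beta)}{\pi_J(z)}=\prod_{i<j}(1-s_i\eps_i)\ge1-s_{j-1}\eps\ge1-\frac{0.011}{t_j}.
\]
With \eqref{eq:hyp}, this gives
\[
\phi(z)\le\frac{1+1/t_j}{1-0.011/t_j}\le1+\frac{1.02}{t_j},
\]
as needed.

\emph{Step 3: the weights.} By Step 2, the integers $b_i:=h-s_ia_i$ are positive for $i\le J$. Put $b:=\sum_i b_i$ and $c:=\sum_i(b_i-1)\,t/s_i$. Then $s_i\beta_i=1-b_i/h$, and summing the $\beta_i$ gives $t\beta_d=1+(c-1)/h$. Hence
\[
t^2\pi_J(\beta)\beta_d\ge\Bigl(1-\frac bh\Bigr)t\beta_d=1+\frac{c-1-b\,t\beta_d}h .
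\]
Suppose that $c>0$. Then $c\ge t/s_J=t_J\ge42$ and
\[
b\le J+\frac c{t_J}\le\frac{(J+1)c}{t_J}\le\frac{5c}{42}.
\]
By \eqref{eq:sig}, we get $b\,t\beta_d<c/4$, which contradicts \eqref{eq:hyp}. So all $b_i$ equal $1$. This means that $h=a_dt+1$ and $a_i=a_dt/s_i$ for $i\le J$.

If $a_d\ge2$, then $x:=(t/s_1,\ldots,t/s_J,1)$ satisfies $1+|x|=t+1$ and $x_i<(t+1)\beta_i$ for all $i\le d$. So $-\sum_{i\le d}x_iv_i$ would be a second interior integral point of $S$. Hence $a_d=1$. Finally, $\mu=a_{d+1}=1$ shows that $v_1,\ldots,v_d$ form a basis of $\Z^d$, and $v_{d+1}=-\sum_{i\le d}a_iv_i$. Thus $S\cong S_d$.
\end{proof}

\section{Proofs of results for arbitrary terminal polytopes (Theorems~\ref{thm:main} and \ref{thm:gap})}\label{sec:polytopes}

Let $P$ be a terminal polytope. A \emph{circuit} of $P$ is a set of vertices of $P$ spanning a simplex with $o$ in its relative interior. This simplex is terminal in its linear hull. The dimension and the barycentric coordinates of a circuit are those of the simplex. As in \cite{Kas10,BKN}, we decompose $P$ along circuits; a single splitting will suffice.

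\begin{proposition}\label{prop:split}
Let $P\subseteq\R^d$ be a terminal polytope without a circuit of dimension $d$. Then $\Vol(P^*)<t_d^2$ if $d\ge5$, and $\Vol(P^*)\le1792$ if $d=4$.
\end{proposition}

\begin{proof}
Call a linear subspace \emph{balanced} if it is the positive hull of the vertices of $P$ that it contains. Let $C_0$ be a circuit of the largest dimension, and let $V$ be a maximal proper balanced subspace containing $C_0$. Put $p:=d-\dim V$. The vertices of $P$ in $V$ span a terminal polytope $P_V$ in $V$.

Choose a minimal non-empty set $A$ of vertices outside $V$ having a combination $u\in V$ with positive coefficients. Modulo $V$, this is the only linear relation on $A$, up to scaling. The subspace $V+\lin(A)$ is balanced, so it equals $\R^d$. Hence $A$ has $p+1$ elements, and any $p$ of them form a basis of $\R^d/V$. By Carath\'eodory's theorem, $-u$ is a positive combination of a linearly independent, possibly empty, set $B$ of vertices in $V$. Then $C:=A\cup B$ is a circuit, of some dimension $e$ with $p\le e\le d-1$. Let $(\beta_v)_{v\in C}$ be its barycentric coordinates. Let $A'$ arise from $A$ by removing a vertex with the smallest $\beta_v$.

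Restriction of linear forms to $V$ maps $P^*$ into $P_V^*$. For $y\in P^*$, the numbers $u_v:=1-\langle v,y\rangle$ are non-negative and satisfy $\sum_{v\in C}\beta_vu_v=1$. On each fibre of the restriction map, $(u_v)_{v\in A'}$ is an affine isomorphism onto $\R^p$ with integral linear part. So each fibre meets $P^*$ in a set of lattice volume at most $1/(p!\prod_{v\in A'}\beta_v)$. Integration gives
\begin{equation}\label{eq:split}
\Vol(P^*)\le\binom dp\frac{\Vol(P_V^*)}{\prod_{v\in A'}\beta_v}.
\end{equation}
Note that the product omits a smallest barycentric coordinate of $C$.

Let $d\ge5$. We use Theorems~\ref{thm:akn} and \ref{thm:bkn}. If $p=1$, then $\Vol(P_V^*)\le2t_{d-1}^2$, and the product is at least $1/(2t_{d-1})$. If $p\ge2$, then $\Vol(P_V^*)\le2t_{d-2}^2\le2t_{d-1}$, and the product is at least $1/(2t_{d-1}^2)$. In both cases
\[
\Vol(P^*)\le4\binom dp\,t_{d-1}^3\le t_{d-1}^4<t_d^2 .
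\]
Here we used $4\binom dp\le40<t_4$ for $d=5$, and $2^{d+2}\le t_{d-1}$ for $d\ge6$.

Let $d=4$. If $C_0$ has dimension three, then $p=1$ and $P_V\supseteq\conv(C_0)$. By Theorem~\ref{thm:kas}(a), the right-hand side of \eqref{eq:split} is at most $4\cdot64\cdot7=1792$. Otherwise $p\le e\le2$ and all $\beta_v\ge1/3$. The right-hand side is then at most $4\cdot72\cdot3$ for $p=1$, and at most $6\cdot9\cdot9$ for $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:split}, some vertices of $P$ span a terminal $d$-simplex $S$. Since $P^*\subseteq S^*$, Proposition~\ref{prop:simplex} gives $S\cong S_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:kas}(c), the simplex $S_d$ is terminal and attains the bound. The bound exceeds $t_d^2$, and for $d=4$ it exceeds $1938$. Let $P$ be terminal with $\Vol(P^*)\ge\Vol(S_d^*)$. We claim that $P$ contains a simplex $S\cong S_d$.

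For $d\ge5$ this is Theorem~\ref{thm:gap}. For $d=4$, Proposition~\ref{prop:split} provides a terminal $4$-simplex $S\subseteq P$, and $\Vol(S^*)\ge\Vol(S_4^*)$. The simplex $S$ is also terminal with respect to the lattice generated by its vertices. By \eqref{eq:deg}, passing to this lattice multiplies $\Vol(S^*)$ by $\mu$. So Theorem~\ref{thm:kas}(b) forces $\mu=1$ and $S\cong S_4$.

Now $P^*\subseteq S^*$ and $\Vol(P^*)\ge\Vol(S^*)$. Hence $P=S\cong S_d$.
\end{proof}

\begin{thebibliography}{AKN15}

\bibitem[AKN15]{AKN}
G.~Averkov, J.~Kr\"umpelmann, and B.~Nill, \emph{Largest integral simplices with one interior integral point: Solution of Hensley's conjecture and related results}, Adv. Math. \textbf{274} (2015), 118--166.

\bibitem[Ave12]{Ave}
G.~Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012), 515--526.

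\bibitem[B\"au23]{Bau}
A.~B\"auerle, \emph{Sharp volume and multiplicity bounds for Fano simplices}, arXiv:2308.12719, 2023.

\bibitem[BKN22]{BKN}
G.~Balletti, A.~M. Kasprzyk, and B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma \textbf{10} (2022); arXiv:1611.02455.

\bibitem[BY26]{BY}
P.~Bie and Z.~Yu, \emph{Sharp anticanonical volume bounds for Gorenstein Fano fourfold of Picard number one}, arXiv:2610.09419, 2026.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric Varieties}, American Mathematical Society, Providence, RI, 2011.

\bibitem[Ghi26]{Ghi}
M.~Ghirlanda, \emph{A canonicity criterion for toric varieties and the classification of canonical 4-simplices}, arXiv:2603.21198, 2026.

\bibitem[Kas06]{Kas06}
A.~M. Kasprzyk, \emph{Toric Fano three-folds with terminal singularities}, Tohoku Math. J. \textbf{58} (2006), 101--121.

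\bibitem[Kas10]{Kas10}
A.~M. Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math. \textbf{62} (2010), 1293--1309.

\bibitem[Kas13]{Kas13}
A.~M. Kasprzyk, \emph{Classifying terminal weighted projective space}, arXiv:1304.3029, 2013.

\bibitem[Liu26]{Liu}
H.~Liu, \emph{On Fano indices of weighted projective spaces}, arXiv:2608.03434, 2026.

\bibitem[Nil07]{Nil}
B.~Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. \textbf{37} (2007), 301--320.

\bibitem[Sou05]{Sou}
K.~Soundararajan, \emph{Approximating 1 from below using $n$ Egyptian fractions}, arXiv:math/0502247, 2005.

\bibitem[Zou24]{Zou}
Y.~Zou, \emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}, arXiv:2407.19870, 2024.

\end{thebibliography}

\end{document}
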